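# Exact limit of entanglement sharing in semiconductor microcrystallites coupled by an arbitrary cavity field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pairwise entanglement of bosonic excitons in $N$ microcrystallites coupled to one cavity mode is optimized over all initial states of the field. Neither the photon number nor the excitonic levels are restricted, and the couplings may be unequal. We prove that two microcrystallites receiving fractions $\eta_i$ and $\eta_j$ of the field have concurrence at most $2\sqrt{\eta_i\eta_j}$ whenever $\eta_i+\eta_j$ is below a universal constant. Only the single-photon state and its displacements reach this value. For equal couplings and all sufficiently large $N$, the optimum is therefore exactly $2/N$. A threshold is necessary, because two photons exceed $2/N$ when $N=3$.

## I. INTRODUCTION

Entanglement cannot be shared freely among many particles [1]. Koashi, Bužek, and Imoto [2] showed that if all pairs of $N$ qubits have the same reduced state, their concurrence is at most $2/N$. The $W$ state attains this value. Dür [3] considered symmetric and nonsymmetric patterns of sharing.

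Liu, Miranowicz, Koashi, and Imoto [4] proposed a realization with excitons in microcrystallites coupled to a cavity. They treated three initial fields: a single photon, which gives $2/N$, and the odd and even coherent states, which give less for $N>2$. With each of these fields, a microcrystallite stays in a two-dimensional subspace.

The excitons of this model are bosons, however, and a general field populates infinitely many of their levels. The qubit bound then does not apply. Indeed, every pair in the antisymmetric state of $N$ particles with $N$ levels shares a full ebit [5]. It is thus natural to ask whether some other cavity field does better than a single photon.

Squeezed fields were studied for the same Hamiltonian by McAneney *et al.* [6], and the best symmetric Gaussian states were found by Wolf *et al.* [7]. For arbitrary fields and equal couplings, the de Finetti theorem of D'Cruz *et al.* [8] places each pair within trace distance $O(1/N)$ of a separable state. By continuity, this gives a concurrence $O(N^{-1/2})$. The recent optimal trace-norm bound of Jeronimo *et al.* [9] grows with the number of levels. None of these results determines the optimum.

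Here we find the exact optimum, and all fields that attain it, whenever the pair receives a sufficiently small part of the field. The threshold does not depend on the intensity or any other property of the field.

Section II describes the model and states the result. Section III gives estimates suited to fields of low intensity, and Sec. IV uses them to prove the result for all fields. The two-photon state and the exciton decay are treated in Secs. V and VI. Conclusions follow in Sec. VII.

## II. MODEL AND ITS SOLUTION

We use the Hamiltonian of Ref. [4],

$$H=\hbar\omega\Big(a^\dagger a+\sum_{j=1}^N b_j^\dagger b_j\Big)+\hbar\sum_{j=1}^N g_j(a^\dagger b_j+ab_j^\dagger).\tag{1}$$

The excitonic modes $b_j$ are initially empty, and the cavity mode $a$ is in an arbitrary state $\rho_C$. In the rotating frame, the evolution replaces $a^\dagger$ by $a^\dagger\cos Gt+\sum_jv_jb_j^\dagger$, where

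$$v_j=-i\frac{g_j}{G}\sin Gt,\qquad G^2=\sum_jg_j^2 .$$

Put $\eta_j=|v_j|^2$ and fix a pair with $\eta_i\eta_j>0$. Define $\eta=\eta_i+\eta_j$ and $c^\dagger=(v_ib_i^\dagger+v_jb_j^\dagger)/\sqrt\eta$. The combination of $b_i$ and $b_j$ orthogonal to $c$ stays empty. The mode $c$ is in the state $\mathcal L_\eta(\rho_C)$, where $\mathcal L_\eta$ is the pure-loss channel of transmissivity $\eta$. For a pure field $\psi$, this state has the purification

$$\Psi=\sum_k|k\rangle_c\otimes e_k,\qquad e_k=\sqrt{\frac{\eta^k}{k!}}\,(1-\eta)^{\hat n/2}a^k\psi,\tag{2}$$

with $\hat n=a^\dagger a$. We call the second factor the environment.

The concurrence of a vector $\chi$ of the pair, with unnormalized reduced state $\rho_i$, is [10]

$$C(\chi)=\sqrt{2\big(\|\chi\|^4-\operatorname{Tr}\rho_i^2\big)}.$$

For a positive operator $\rho$, $C(\rho)$ is the infimum of $\sum_lC(\chi_l)$ over all decompositions $\rho=\sum_l|\chi_l\rangle\langle\chi_l|$. It is an entanglement monotone and equals the Wootters concurrence [11] for two qubits.

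Decompositions correspond to rank-one measurements on the environment [12]. Applying the same measurement to nearby purifications shows that $C$ is continuous in trace norm. As it is also convex and homogeneous, it is subadditive under sums and integrals.

Let $D(\gamma)$ be the displacement operator. Our main result is the following.

*There is a universal constant $\eta_0>0$ such that, if $\eta_i+\eta_j\le\eta_0$, every cavity state gives*

$$C_{ij}\le2\sqrt{\eta_i\eta_j}.\tag{3}$$

*Equality holds if and only if the cavity state is $D(\gamma)|1\rangle$ for some $\gamma$.*

For a state $\rho$ of the mode $c$, we write $F(\rho)=\eta\,C(\rho)/(2\sqrt{\eta_i\eta_j})$. Equation (3) then reads $F(\mathcal L_\eta\rho_C)\le\eta$. Displacing the field only displaces each exciton mode, so it does not change $F$. Equality for $D(\gamma)|1\rangle$ therefore follows from the single-photon calculation of Ref. [4].

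## III. ENTANGLEMENT PREPARED BY A FIELD OF LOW INTENSITY

We first bound the entanglement of a vector $\chi$ of the mode $c$ by its amplitude fluctuations, in the spirit of Ref. [13]:

$$F(\chi)\le\|\chi\wedge c\chi\|\equiv\big(\|\chi\|^2\|c\chi\|^2-|\langle\chi|c\chi\rangle|^2\big)^{1/2}.\tag{4}$$

To see this, take two copies of a normalized $\chi$, as in Ref. [14]. Let $k$ be the number of quanta in the mode $(c-c')/\sqrt2$. This number is even, and $\langle k\rangle=\|\chi\wedge c\chi\|^2$. Each of these quanta lies in microcrystallite $i$ with probability $\eta_i/\eta$. The swap of the two copies of that microcrystallite is the parity of $(b_i-b_i')/\sqrt2$. Hence

$$\operatorname{Tr}\rho_i^2=\big\langle(1-4\eta_i\eta_j/\eta^2)^{k/2}\big\rangle\ge1-2\langle k\rangle\eta_i\eta_j/\eta^2,$$

which gives Eq. (4).

Next let $\Psi=\sum_k|k\rangle\otimes e_k$ purify any positive $\rho$ of finite energy, and put $p_k=\|e_k\|^2$. Measure the environment in an eigenbasis of a unitary $V$ with finite spectrum. The right side of Eq. (4) is at most $\|\chi\|\|(c-\alpha)\chi\|$ for every $\alpha$. The Cauchy–Schwarz inequality thus gives $F(\rho)\le\|\Psi\|\|(c-\alpha V)\Psi\|$. Minimizing over $\alpha$, we obtain

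$$F(\rho)^2\le\sum_kp_k\sum_kkp_k-\Big|\sum_k\sqrt{k+1}\,\langle Ve_k|e_{k+1}\rangle\Big|^2.\tag{5}$$

For $\psi=\psi_0|0\rangle+\psi_1|1\rangle$, choosing $Ve_0$ parallel to $e_1$ gives $F\le\eta|\psi_1|^2$. This proves the result for such fields and their displacements.

We also need an estimate for a general normalized single-mode state $\tau$. Put $\hat n_\gamma=(a-\gamma)^\dagger(a-\gamma)$ and

$$A_\gamma=\langle\hat n_\gamma\rangle,\qquad B_\gamma=\langle\hat n_\gamma(\hat n_\gamma-1)\rangle^{1/2},$$

$$R(\tau)=\max\Big\{0,\ \sup_\gamma(A_\gamma-B_\gamma)\Big\}.$$

Throughout, $K$ denotes an absolute constant that may change from line to line. We claim that, for any transmissivity $\epsilon$,

$$F(\mathcal L_\epsilon\tau)\le\epsilon R(\tau)+K\epsilon^{3/2}\big(1+\langle\hat n^3\rangle\big).\tag{6}$$

Let $P$ project onto two or more quanta. Equation (4) implies

$$F(\chi)\le|\chi_1^2-\sqrt2\chi_0\chi_2|+\|\chi\|\|Pc\chi\|+\|P\chi\|\|c\chi\|.$$

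The $m$th factorial moment of $\mathcal L_\epsilon\tau$ is $\epsilon^m$ times that of $\tau$. By Cauchy–Schwarz, the last two terms therefore sum to at most the error term of Eq. (6), in any decomposition.

For the first term, use Eq. (2) with a purification $\phi$ of $\tau$. Since $[1-(1-\epsilon)^{n/2}]^2\le\epsilon n$, dropping the factor $(1-\epsilon)^{\hat n/2}$ causes an error of the same form. What remains, minimized over measurements, is $\epsilon C(M)/2$. Here $M$ is the unnormalized symmetric two-qubit operator purified by

$$|00\rangle\phi+(|01\rangle+|10\rangle)a\phi+|11\rangle a^2\phi .$$

It suffices to show that $C(M)\le2R(\tau)$. We use local filtering to Bell-diagonal form [15].

Suppose that $M$ has rank three and $C(M)>0$. By Ref. [11], $M$ decomposes into three vectors that are orthogonal for the bilinear form $\sigma_y\otimes\sigma_y$. Their concurrences are $l_1\ge l_2\ge l_3>0$, and $C(M)=l_1-l_2-l_3$. The operators $S\otimes S$ with $\det S=1$ act on the symmetric subspace as $SO(3,\mathbb C)$. One of them therefore takes the three vectors to multiples of $|01\rangle+|10\rangle$ and $|00\rangle\pm|11\rangle$, in this order.

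Set $h=S^\dagger\sigma_zS$, so that $\det h=-1$. If $h_{11}\ne0$, then with $\gamma=-h_{10}/h_{11}$,

$$\begin{aligned}C(M)&=-\operatorname{Tr}[M(h\otimes h)]=-\big\langle:\!(h_{11}\hat n_\gamma-h_{11}^{-1})^2\!:\big\rangle\\&=2A_\gamma-h_{11}^2B_\gamma^2-h_{11}^{-2}\le2R(\tau).\end{aligned}$$

The case $h_{11}=0$ follows by continuity in $h$. If $M$ has lower rank, mix $\tau$ with a small amount of a thermal state and pass to the limit. This does not increase $R$, which is convex and vanishes for thermal states. Equation (6) is proved.

Finally, positivity of the variance of $\hat n_\gamma$ gives $A_\gamma\le\frac12+(\frac14+B_\gamma^2)^{1/2}$, so $R\le1$. The probability that $\hat n_\gamma=1$ is at least $A_\gamma-B_\gamma^2$. It follows that if $R(\tau)>1-\kappa$ with $\kappa\le1/4$, then some $\gamma$ satisfies

$$B_\gamma\le2\kappa,\qquad A_\gamma\le2,\qquad\langle1|D(\gamma)^\dagger\tau D(\gamma)|1\rangle\ge1-\kappa.\tag{7}$$

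## IV. OPTIMALITY OF THE SINGLE-PHOTON STATE

The error in Eq. (6) grows with the intensity and does not vanish for a single photon. Moreover, a superposition of many distant displaced single photons can be almost optimal, so no fixed error can be tolerated.

We therefore divide phase space by a weak measurement. Around each place where the field resembles a single photon, we combine the outcomes in a disc and treat them together. All other outcomes fall short of the bound by enough, in total, to absorb the error in Eq. (6).

Let $\psi$ be a normalized pure field that is not a displaced superposition of $|0\rangle$ and $|1\rangle$. We show that $F(\mathcal L_\eta\psi)<\eta$. We fix positive constants

$$d,\quad\kappa_0,\quad\nu,\quad\kappa,\quad\lambda,\quad\eta_0$$

in this order, each sufficiently small in terms of the earlier ones. None depends on $\psi$. Constants $K_\lambda$ may depend on $\lambda$, while $K$ depends on none of the six.

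We write $Q_\phi(z)=|\langle z|\phi\rangle|^2/\pi$ for the Husimi function, $G_\mu(z)=(\mu/\pi)e^{-\mu|z|^2}$, and

$$\|\phi\|_{\mu,y}^2=\int Q_\phi(z)e^{-\mu|z-y|^2}d^2z=\langle\phi|(1+\mu)^{-\hat n_y-1}|\phi\rangle .$$

*(i) The weak measurement.* Put $\theta=1/(1+\lambda)$, $\delta=1-\theta$, and $\eta'=\eta/\theta$, so that $\mathcal L_\eta=\mathcal L_{\eta'}\mathcal L_\theta$. As in Ref. [8], we project lost light onto coherent states, but here only the fraction $\delta$ lost in $\mathcal L_\theta$. The outcome $|\sqrt\delta\,y\rangle$ leaves the vector

$$\psi_y=\sqrt{\delta/\pi}\;D(\sqrt\theta\,y)\,\theta^{\hat n/2}D(-y)\psi .$$

Thus $\mathcal L_\eta\psi=\int\rho_y\,d^2y$ with $\rho_y=\mathcal L_{\eta'}\psi_y$. The probability density of $y$ is the convolution $w=Q_\psi*G_\lambda$. We also use the wider average $\tilde w=Q_\psi*G_{0.9\lambda}$.

Let $\phi_y$ be the normalized vector proportional to $\theta^{\hat n/2}D(-y)\psi$, and put $R_y=R(\phi_y)$. Then

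$$\frac{\tilde w(y)}{w(y)}=0.9\Big\langle\Big(\frac{1+\lambda}{1+0.9\lambda}\Big)^{\hat n+1}\Big\rangle_{\phi_y}\ge0.9\,\langle e^{\lambda\hat n/11}\rangle_{\phi_y}.\tag{8}$$

In particular, $w\le\tilde w/0.9$ and $w(1+\langle\hat n^3\rangle_{\phi_y})\le K_\lambda\tilde w$. For $\eta\le\eta_0$, Eq. (6) now gives

$$F(\rho_y)\le\eta\,[R_yw(y)+2\lambda\tilde w(y)].\tag{9}$$

*(ii) Single-photon centers.* Expand $\psi=\sum_n\psi_nD(\gamma)|n\rangle=\chi+\xi$, where $\chi$ contains the terms $n=0,1$. We call $\gamma$ a *center* if

$$\psi_2=0,\qquad|\psi_0|\le|\psi_1|,\qquad\|\xi\|_{0.95\lambda,\gamma}\le\nu|\psi_1|.\tag{10}$$

Its *weight* is $m=|\psi_1|^2>0$. We claim:

*If $R_y>1-\kappa$ and $\tilde w(y)\le8w(y)$, there is a center within distance $K\lambda^{-1/2}$ of $y$.*

Take $y=0$ and rescale $\psi$ so that $\theta^{\hat n/2}\psi=\phi_0$. By Eq. (7), after a choice of phase, $\|\phi_0-D(\sqrt\theta\beta)|1\rangle\|^2\le2\kappa$ and $A_{\sqrt\theta\beta}\le2$ for some $\beta$. Equation (8) gives $\langle\hat n\rangle_{\phi_0}\le K/\lambda$, so $|\beta|\le K\lambda^{-1/2}$. Undoing the factor $\theta^{\hat n/2}$, we have

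$$\psi=Z\,D(\beta)\big(|1\rangle+\delta\beta^*|0\rangle\big)+r,$$

where $Z=\theta^{-1/2}e^{\delta|\beta|^2/2}\in[1,K]$.

The remainder obeys $\|r\|^2_{\lambda,0}\le2\kappa$ and, by Eq. (8), $\|r\|_{0.9\lambda,0}\le K$. Hölder's inequality gives $\|r\|_{0.92\lambda,0}\le K\kappa^{0.1}$. For $|\zeta|\le1$ we have $0.95\lambda|z-\beta-\zeta|^2\ge0.92\lambda|z|^2-K$. Therefore

$$\|r\|_{0.95\lambda,\beta+\zeta}\le K\kappa^{0.1}.$$

It follows that

$$\frac{\langle2|D(-\zeta)D(-\beta)|\psi\rangle}{\sqrt2Z}=-\zeta+O(|\zeta|^2+\kappa^{0.1}).$$

By Brouwer's fixed-point theorem, the left side vanishes at some $|\zeta|\le K\kappa^{0.1}$. At $\gamma=\beta+\zeta$ we then have $\psi_2=0$ and $|\psi_1|\ge1/2$. Also $|\psi_0|\le K(\sqrt\lambda+\kappa^{0.1})$ and $\|\xi\|_{0.95\lambda,\gamma}\le K\kappa^{0.1}$. Hence $\gamma$ is a center.

*(iii) The disc around a center.* Move a center to the origin and rescale so that $\psi_1=1$. For $u>0$ define

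$$Y=\{y:\delta|y|^2\le u\},\qquad s(z)=\int_YG_\lambda(y-z)\,d^2y,$$

$$X^2=\int Q_\xi\,s\,d^2z=\sum_{n\ge3}\sigma_n|\psi_n|^2 .$$

Here $\sigma_n$ is the probability that an $n$-photon input gives $y\in Y$. As $u$ grows, $X$ increases continuously from zero to $\|\xi\|>0$. We fix $u$ by the condition

$$X^2=e^{-1.1u}.\tag{11}$$

The indicator of $Y$ is at most $\exp[39\lambda(u/\delta-|y|^2)]$. A Gaussian integration then gives $s(z)\le e^{40u}e^{-0.975\lambda|z|^2}$, and hence $\sigma_n\le e^{40u}(1+0.975\lambda)^{-n-1}$. With Eq. (10), this yields

$$\sum_{n\ge3}\sigma_n|\psi_n|^2e^{\lambda n/50}\le\nu^2e^{40u}.$$

Comparison with Eq. (11) shows that

$$u\ge\tfrac1{21}\ln(1/\nu),\tag{12}$$

so $u$ is large. Denote by a bar the average over the distribution $\sigma_n|\psi_n|^2/X^2$, $n\ge3$. We have $\overline{e^{\lambda n/50}}\le e^{42u}$, and so

$$\overline n\le Ku/\lambda,\qquad\overline{n^3}\le K(u/\lambda)^3.\tag{13}$$

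If $J$ photons enter the measured mode, then $y\in Y$ with probability $\pi_J=\int_0^uv^Je^{-v}dv/J!$. This decreases with $J$, so

$$\sigma_0,\sigma_1\ge\pi_1=1-(1+u)e^{-u}.\tag{14}$$

*(iv) Discs of distant centers are disjoint.* Suppose that two centers at distance $L$ have intersecting discs $Y$ and $Y'$. Let their weights be $m,m'$ and their parameters $u,u'$. Let $E$ be the unit disc about the second center. Then $\int_EQ_\psi\ge(1-2/e)m'$.

Now use $Q_\psi\le2Q_\chi+2Q_\xi$, with $\chi$ and $\xi$ taken at the first center. We have $\int_EQ_\chi\le Kme^{-L^2/2}$.

The distance $\ell$ from the second center to $Y$ satisfies $\delta\ell^2\le\min(\delta L^2,u')$. The nearest point of $Y$ lies in a disc of radius $\lambda^{-1/2}$ contained in $Y$. For $z\in E$ this gives

$$s(z)\ge e^{-(\sqrt\lambda\,\ell+3)^2}\ge K^{-1}e^{-1.05\delta\ell^2}.$$

Equation (11) therefore bounds $\int_EQ_\xi$, and we find

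$$m'\le Km\big[e^{-L^2/2}+e^{-1.1u+1.05\min(\delta L^2,u')}\big].$$

Multiplying by the same inequality with the centers exchanged gives

$$1\le K\big[e^{-L^2/4}+e^{-0.05(u+u')}\big].$$

By Eq. (12), this forces $L\le L_0$ for an absolute constant $L_0$.

Choose a maximal family of centers, possibly empty, with mutual distances greater than $L_0$. It is countable, and its discs $Y_l$ are disjoint. Let $\Omega$ be the complement of their union.

Every center lies within $L_0$ of a chosen one, and the radius of $Y_l$ exceeds $\sqrt{u_l/\lambda}$. By Eq. (12), every $y$ satisfying the hypotheses of step (ii) lies in some $Y_l$. Thus each $y\in\Omega$ has $R_y\le1-\kappa$ or $w<\tilde w/8$. In either case,

$$R_yw\le(1-\kappa)w+\kappa\tilde w/8\qquad(y\in\Omega).\tag{15}$$

*(v) The entanglement of one disc.* Put $\rho_Y=\int_Y\rho_y\,d^2y$ and $w_Y=\operatorname{Tr}\rho_Y$. We show that

$$F(\rho_Y)\le\eta\big(w_Y-\tfrac1{10}\,m\,e^{-0.6u}\big).\tag{16}$$

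Return to the normalization of step (iii), in which $m=1$ and $\pi_1\le w_Y\le3$.

Since $Y$ is rotation invariant, the event $y\in Y$ is represented on the environment of Eq. (2) by an operator diagonal in the number basis. Its eigenvalue $t_n$ is the mean of $\pi_J$ for a binomial variable $J$ with parameters $n$ and $\delta/(1-\eta)$. Hence $t_n$ decreases with $n$, and $t_0,t_1\ge\pi_1$. The operator $\rho_Y$ is purified by the vectors

$$e_k=\sum_n\Big[t_n\binom{n+k}{k}\eta^k(1-\eta)^n\Big]^{1/2}\psi_{n+k}|n\rangle .\tag{17}$$

Put $p_k=\|e_k\|^2$, $x=\sqrt{p_2}/\eta$, and $T=\sum_{k\ge3}kp_k$.

If $J$ of $n$ photons are measured, the number reaching the pair is binomial with parameters $n-J$ and $\eta'$. Its third factorial moment is at most $(\eta'n)^3$. Equations (11) and (13) thus give

$$T\le\eta'^3X^2\,\overline{n^3}\le K_\lambda\eta^3e^{-u}.\tag{18}$$

The probability that $y\in Y$ and no photon reaches the pair is $(1-\eta)^nt_n$, and it is at least $(1-\eta')^n\sigma_n$. Using $t_{n-2}\ge t_n$, Jensen's inequality, and Eq. (13), we obtain

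$$x^2\ge\sum_{n\ge3}(1-\eta')^n\sigma_n|\psi_n|^2\ge X^2(1-\eta')^{\overline n}\ge e^{-1.2u}.\tag{19}$$

Suppose first that $x\le d$. By Eq. (17) and the monotonicity of $t_n$, the contributions of $\xi$ to $e_0$ and $e_1/\sqrt\eta$ have norms at most $x$. They are orthogonal to $|0\rangle$ and $|1\rangle$. Also, $e_2$ is orthogonal to $|0\rangle$, because $\psi_2=0$. With hats denoting unit vectors, it follows that

$$\tfrac12\le p_0\le3,\qquad\tfrac12\eta\le p_1\le\eta(1+x^2),$$

$$|\langle\hat e_0|\hat e_1\rangle|\le\tfrac34,\qquad|\langle\hat e_1|\hat e_2\rangle|\le2x .$$

Let $f$ be the component of $e_1$ orthogonal to $e_0$, and let $f'$ be the component of $e_2$ orthogonal to $e_1$. Choose a unitary with $V\hat e_0=\hat e_1$ and $V\hat f=\hat f'$ that is the identity outside a finite-dimensional subspace. Then $\langle Ve_0|e_1\rangle=\sqrt{p_0p_1}$ and

$$\operatorname{Re}\langle Ve_1|e_2\rangle\ge\|f\|\|f'\|-\tfrac32x\sqrt{p_1p_2}\ge\tfrac12\sqrt{p_1p_2}.$$

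The terms with $k\ge2$ in the last sum of Eq. (5) total at most $\sqrt{T(p_2+T)}$ in modulus. The squared modulus of that sum is therefore at least

$$p_0p_1+p_1\sqrt{2p_0p_2}-K(p_2+T).$$

The first term of Eq. (5) is at most $(p_0+p_1)p_1+K(p_2+T)$. Using Eqs. (18) and (19), we find

$$F(\rho_Y)^2\le\eta^2\big[1-\tfrac12x+Kx^2+K_\lambda\eta e^{-u}\big]\le\eta^2\big(1-\tfrac14x\big).$$

Hence $F(\rho_Y)\le\eta(1-\frac18e^{-0.6u})$. Since $w_Y\ge1-(1+u)e^{-u}$ and $u$ is large, Eq. (16) follows.

Suppose now that $x>d$. Let $\tau=w_Y^{-1}\int_Y|\psi_y\rangle\langle\psi_y|\,d^2y$, so that $\rho_Y=w_Y\mathcal L_{\eta'}\tau$. This state has

$$B_0^2\ge\frac{2p_2}{\eta'^2w_Y}\ge\frac{d^2}{3},\qquad\langle\hat n^3\rangle\le K_\lambda,\qquad\langle P\rangle\le2X^2 .$$

Assume that $R(\tau)>1-\kappa_0$, and take $\gamma$ from Eq. (7). Then $\|PD(\gamma)|1\rangle\|\le K(\sqrt{\kappa_0}+X)$. Because

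$$\|PD(\gamma)|1\rangle\|^2=1-e^{-|\gamma|^2}(1-|\gamma|^2+|\gamma|^4),$$

we get $|\gamma|\le K(\sqrt{\kappa_0}+X)$. But then

$$B_0\le B_\gamma+2|\gamma|\sqrt{A_\gamma}+|\gamma|^2<d/2,$$

a contradiction. So $R(\tau)\le1-\kappa_0$, and Eq. (6) gives $F(\rho_Y)\le\eta w_Y(1-\kappa_0/2)$. With Eq. (12), this again implies Eq. (16).

*(vi) The sum over all outcomes.* Put $W=\int_\Omega w$, $\tilde W=\int_\Omega\tilde w$, and $s_*=\sum_ls_l$. Since $G_{0.9\lambda}\le2G_\lambda^{0.8}G_{0.5\lambda}^{0.2}$, Hölder's inequality gives

$$\int_\Omega G_{0.9\lambda}(y-z)\,d^2y\le2(1-s_*)^{0.8}\le2(1-s_*)+2\sum_ls_l(1-s_l)^{0.8}.$$

Integrate this against $Q_\psi(z)$. The first term gives $2W$. In the $l$th term, use $Q_\psi\le2Q_\chi+2Q_\xi$ at the $l$th center. The part containing $\xi$ is at most $Km_le^{-1.1u_l}$, by Eq. (11). The part containing $\chi$ is at most $Km_l[(1+u_l)e^{-u_l}]^{0.8}$, by Hölder's inequality and Eq. (14). Thus

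$$\tilde W\le2W+K\sum_lm_le^{-0.7u_l}.$$

With $\lambda\le\kappa/16$, Eqs. (9) and (15) now yield

$$\int_\Omega F(\rho_y)\,d^2y\le\eta\Big[\Big(1-\frac\kappa2\Big)W+K\sum_lm_le^{-0.7u_l}\Big].$$

We add Eq. (16) for all discs and use $W+\sum_lw_{Y_l}=1$. Every $u_l$ is large by Eq. (12), so

$$F(\mathcal L_\eta\psi)\le\eta\Big[1-\frac\kappa2W-\frac1{20}\sum_lm_le^{-0.6u_l}\Big]<\eta .\tag{20}$$

The last inequality is strict because $W=1$ if there are no discs.

This proves Eq. (3) and its equality condition for pure fields. The inequality extends to mixed fields by convexity. It is strict for them, as follows. The functions $e^{\gamma z}$ and $ze^{\gamma z}$ with distinct $\gamma$ are linearly independent, so a superposition of two different displaced single photons is not a displaced single photon. Every mixed field therefore has a decomposition containing a nonoptimal vector. The proof is complete.

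For equal couplings and $N\ge2/\eta_0$, we conclude that at every time

$$\max_{\rho_C}C_{ij}(t)=\frac2N\sin^2Gt .\tag{21}$$

For unequal couplings with all $g_j^2\le\eta_0G^2/2$, one photon is optimal for all pairs simultaneously, and

$$\sum_{i<j}C_{ij}\le\Big(\sum_j\sqrt{\eta_j}\Big)^2-\sum_j\eta_j\le N-1 .$$

The mean concurrence is then at most $2/N$, even though the pairs need not have the same reduced state, as Ref. [2] requires. By monotonicity, these bounds also hold for any qubits extracted by local operations and classical communication. The encoding may differ from pair to pair.

## V. ENTANGLED EXCITONIC STATE PREPARED BY TWO PHOTONS

We now show that Eq. (3) can fail when the pair receives a large part of the field. Take $N=3$, equal couplings, $Gt=\pi/2$, and the field $|2\rangle$. The mode $c$ is then a mixture of $|0\rangle$, $|1\rangle$, and $|2\rangle$ with probabilities $(1,4,4)/9$.

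The squared concurrence of a vector is four times the sum of the squared moduli of the $2\times2$ minors of its coefficient matrix. For $\chi=\sum_{k\le2}\chi_k|k\rangle_c$, this gives

$$C(\chi)^2=|\chi_1^2-\sqrt2\chi_0\chi_2|^2+|\chi_1\chi_2|^2+\tfrac54|\chi_2|^4.$$

Write $q_k=|\chi_k|^2$, rescale to $q_2=1$, and put $v=\sqrt{2q_0}$. Then

$$C(\chi)^2\ge(q_1-v+\tfrac12)^2+1+v .$$

Set $v_0=1/\sqrt2$, $b=\frac32-v_0$, and $C_0^2=b^2+1+v_0=\frac{15}4-\sqrt2$. By Cauchy–Schwarz,

$$C_0\,C(\chi)\ge b(q_1-v+\tfrac12)+\sqrt{(1+v_0)(1+v)} .$$

Consider the function

$$\varphi(v)=\sqrt{(1+v_0)(1+v)}-bv+\tfrac12(\sqrt2-1)v^2 .$$

It satisfies $\varphi'(v_0)=0$ and $\varphi''\ge\sqrt2-1-\frac14\sqrt{1+v_0}>0$ for $v\ge0$. Hence $\varphi(v)\ge\varphi(v_0)$. Restoring $q_2$, and using continuity at $q_2=0$, we obtain

$$C_0\,C(\chi)\ge-(\sqrt2-1)q_0+bq_1+\big[\tfrac12b+\varphi(v_0)\big]q_2 .$$

The right side is linear in the populations, so its sum is the same for every decomposition. Equality holds for the three vectors with amplitudes $(1,2e^{i\vartheta},2e^{2i\vartheta})/3$, where $\vartheta=0,\pm2\pi/3$. Their equal mixture is the state of the pair. Therefore

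$$C_{ij}=\frac29\sqrt{15-4\sqrt2}\approx0.679>\frac23 .\tag{22}$$

All three pairs have a larger concurrence than in the $W$ state. In particular, $\eta_0<2/3$.

## VI. EFFECT OF THE EXCITON DECAY

Let each exciton mode be coupled linearly to its own reservoir at zero temperature. The evolution is still a passive linear transformation with vacuum in every input except the cavity. The reduction of Sec. II, and hence Eq. (3), remains valid with new amplitudes $v_j$.

For equal couplings $g$ and a decay rate $\Gamma<4g\sqrt N$, the Wigner–Weisskopf solution of Ref. [4] is

$$|v_j|^2=\frac{g^2}{\Delta^2}e^{-\Gamma t/2}\sin^2\Delta t,\qquad\Delta^2=Ng^2-\frac{\Gamma^2}{16}.$$

It is largest at the first positive root of $\tan\Delta t=4\Delta/\Gamma$. For $N\ge2/\eta_0$, the optimum over all fields and all times is thus

$$\max_{\rho_C,\,t}C_{ij}=\frac2N\exp\Big[-\frac{\Gamma}{2\Delta}\arctan\frac{4\Delta}{\Gamma}\Big].\tag{23}$$

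No choice of the field compensates for the damping. At nonzero temperature the reservoirs are mixtures of coherent states, which only add random local displacements. By convexity, Eq. (23) is then an upper bound.

## VII. CONCLUSIONS

We have optimized the pairwise concurrence of cavity-coupled bosonic excitons over all states of the field. When a pair receives at most a universal fraction $\eta_0$ of the field, its maximal concurrence is exactly $2\sqrt{\eta_i\eta_j}$. The optimal field is a single photon, unique up to displacement. For sufficiently large $N$, the value $2/N$ realized in Ref. [4] is therefore the limit of the whole bosonic system, and not only of its qubit subspaces. The result also covers unequal couplings and exciton decay.

For three microcrystallites, two photons do better than one. We have not evaluated $\eta_0$, and the value supplied by our estimates would be very small. Whether $2/N$ is already the exact optimum for every $N\ge4$ remains open.
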